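# On the Severi varieties of arbitrary smooth surfaces in $\mathbf P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S\subset\mathbf P^3$ be a smooth surface of degree $d$, and let $V^0_{n,\delta}(S)$ be the Severi variety of irreducible $\delta$-nodal curves in $|\mathcal O_S(n)|$. Chiantini and Ciliberto proved that, if $S$ is general and $n\ge d$, it has a reduced component of codimension $\delta$ for every $\delta\le\dim|\mathcal O_S(n)|$. We prove the same conclusion, in the same optimal range of $\delta$, for *every* smooth surface of degree $d\ge7$ and all large $n$.

## Introduction

The model for existence results on nodal curves is the plane. Severi showed that irreducible plane curves of degree $n$ with $\delta$ nodes exist whenever the genus formula allows it, and that they form a smooth family of codimension $\delta$. Harris [H] proved that this family is irreducible.

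Let now $S$ be a smooth surface of degree $d$ in $\mathbf P^3$, and put $N(d,n)=\dim|\mathcal O_S(n)|$. The Severi variety $V^0_{n,\delta}(S)$ parametrizes the irreducible curves in $|\mathcal O_S(n)|$ whose singularities are exactly $\delta$ nodes. Two questions come first:

(i) for which $\delta$ is it non-empty?

(ii) for which $\delta$ does it have a component of the expected dimension $N(d,n)-\delta$?

The tangent space at a curve $C$ with set of nodes $\Sigma$ is $H^0(\mathcal I_\Sigma(n))/(C)$. If $\Sigma$ imposes independent conditions on $|\mathcal O_S(n)|$, the Severi variety is smooth of codimension $\delta$ at $C$, and the nodes can be smoothed independently. The component through $C$ is then called *regular*. Such a component can exist only if $\delta\le N(d,n)$.

For a general quartic, Chen [Ch] showed that this bound is attained. Chiantini and Ciliberto [CC] extended this to general surfaces of any degree $d\ge4$, for $n\ge d$; see also [CFZ1] and the survey [GS]. Much less is available for a given surface of general type. The results of [CS] give regularity for small $\delta$, but not existence. The constructions of [KT] and [CFZ2] place the nodes at general points, and so they stay below about $N(d,n)/3$.

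Our main result is theorem 3.1: *on every smooth surface $S$ of degree $d\ge7$, for all $n\ge n_0(S)$ and all $0\le\delta\le N(d,n)$, the variety $V^0_{n,\delta}(S)$ has a regular component.*

The difficulty lies in the last node. A regular curve with $N(d,n)$ nodes is isolated, so on a fixed surface it does not arise by smoothing a degenerate curve. In [CC] the necessary parameter comes from moving $S$. Here we use instead the size of $n$.

We write the equation of the curve as a polynomial in the equation of a plane section $H$, with coefficients of rapidly decreasing size. The nodes are then governed by the divisors of these coefficients on $H$, which must satisfy Abel's relations. If a divisor contains $w$ nearly coincident points, moving them changes its class $w$ times faster than moving one point. For large $w$ this gives many solutions, and the choice among them takes the place of a continuous parameter.

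In §1 we collect some facts about $H$. In §2 we construct the divisors, and in §3 the curves. The shape of the curves is that of the floor diagrams of Brugallé and Mikhalkin [BM]. The use of Chebyshev polynomials to produce nodes follows Caporaso and Harris [CH] and Shustin's version of Viro's patchworking [Sh]. The successive corrections in §2 resemble the blenders of Bonatti and Díaz [BD], and the function $\theta$ of §1 is the derivative of Betti coordinates, as in [ACZ].

We do not reach degrees 5 and 6, and we give no bound for $n_0(S)$. Thus our theorem does not replace [CC] for small $n$, and two questions remain. *Does it hold for all smooth quintics and sextics? Can $n_0$ be chosen to depend only on $d$?*

## 0. Notation

The ground field is $\mathbf C$, and $S=\{F=0\}$ is a fixed smooth surface of degree $d\ge7$.

$H=S\cap\{x_3=0\}$ is a smooth plane section, $L=\mathcal O_H(1)$, and $g=(d-1)(d-2)/2$. For small $t\in\mathbf C^3$, $H_t$ is the section by $h_t=x_3-t_0x_0-t_1x_1-t_2x_2$. We fix finitely many local coordinates $x$ on $H$ and extend them to $H_t$.

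$A$ is the Abel–Jacobi map, with values in $\mathbf C^g$ modulo $\Lambda=\mathbf Z^g+\tau\mathbf Z^g$. We fix a branch of it on each coordinate disc and extend it additively to divisors.

For an effective divisor $D$, $\langle D\rangle\subset\mathbf C^g$ is the span of the derivatives $A^{(j)}(P)$ with $0<jP\le D$. We say that $D$ *spans* if $\langle D\rangle=\mathbf C^g$, that is, if no plane curve of degree $d-3$ contains $D$. A *frame* is a spanning divisor of degree $g$.

All estimates refer to $n\to\infty$, with constants independent of $n$ and of all indices. Products carry the maximum norm. A quantity is *moderate* if it is $O(n^C)$ for some $C$, and *negligible* if it is $O(n^{-C})$ for all $C$. The letter $\mu$ denotes a moderate bound, which may change from line to line. Two points are *apart* if their distance is at least $1/\mu$. We put
$$M=\lceil\log n\rceil,\qquad \varepsilon=n^{-\sqrt{\log\log n}}.$$
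Thus $e^{O(M)}$ is moderate and $\varepsilon$ is negligible, while $(C/M)^M$ and $2^{-M^2}$ are smaller than any fixed power of $\varepsilon$.

We often use the following consequence of Cauchy's estimates and the contraction principle. If $\Phi$ is holomorphic and $o(\rho)$ on a ball of radius $\rho$ in a normed space, then $\mathrm{id}+\Phi$ has a holomorphic inverse on the ball of radius $\rho/4$. This is uniform in the dimension.

## 1. Divisors on a General Plane Section

We first choose $H$, together with a curve of bounded degree from which the construction will start.

**Lemma 1.1.** *Let $m\ge2d$. One can choose $H$ so that:*

*(a) the derivative $\dot\tau$ at $t=0$ is non-zero in every direction $\dot t\ne0$;*

*(b) some $C_0\in|\mathcal O_S(m)|$ has as its singular locus a set $\Sigma$ of $N(d,m-1)+1$ nodes off $H$, with $h^0(\mathcal I_\Sigma(m-1))=0$, and*
$$C_0\cdot H=2P_0+Y_0+B_0 ,$$
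*where the points are distinct, $\deg Y_0=g-2$, and $(P_0,Y_0)$ is general.*

*Proof.* We show that (a) holds for general $H$. Let $\ell$ be the linear form given by $\dot t$. By the infinitesimal Torelli theorem for plane curves, $\dot\tau=0$ gives
$$\ell\,\partial_3F+\sum_{j\le2}\ell_j\,\partial_jF=x_3G$$
with the $\ell_j$ linear. By [BMMN, Theorem 4.9], in a complete intersection of four forms of degree $a$ in four variables, multiplication by a general linear form is injective from degree $j-1$ to degree $j$ for $j<\lfloor(3a+1)/2\rfloor$. Hence $G$ is a linear combination of the partials of $F$. These have no linear syzygy, so $\ell=0$.

For (b), take the union of $m$ general tangent plane sections. It is nodal, and each component is irreducible with one node. Let $P$ be a point where two components meet, and let $H$ be general through $P$. Since $P$ is a general point of $S$, (a) holds.

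A section of $\mathcal O_S(m-1)$ vanishing at all nodes except $P$ has more than $(m-1)d$ zeros on each component, so it is zero. We can therefore select among these nodes a set $\Sigma$ with $h^0(\mathcal I_\Sigma(m-1))=h^1(\mathcal I_\Sigma(m-1))=0$. Then $\mathcal I_\Sigma$ is $m$-regular, so $\mathcal I_\Sigma(m)$ is globally generated. Also $H^0(\mathcal I_\Sigma(m))\to H^0(mL)$ is an isomorphism.

It follows that the germ of deformations preserving the nodes in $\Sigma$ is smooth and maps isomorphically to a germ of $|mL|$. Each other node persists along a smooth hypersurface of it. The divisors with a double point form another smooth hypersurface. This one differs from the preceding ones, since it does not contain all nearby unions of tangent sections. A general member of it is the required $C_0$. ∎

The next lemma will allow us to end the construction. We consider the relation
$$3P+Y\sim L+3P'+X,\qquad \deg Y=g-3\ \text{ or }\ g-2, \tag{1.1}$$
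with the points of $X$ and $Y$ ordered, and we call $X^*$ the first point of $X$. A solution is *good* if:

- all its points are distinct;
- $Y+X-X^*$ spans;
- $Y+2P'+X^*$ is a frame if $\deg Y=g-3$, and $Y+2P'$ is a frame if $\deg Y=g-2$.

By the second condition, the variety of good solutions is smooth, and $(P',P,X^*)$ is a submersion on it.

**Lemma 1.2.** *In both cases the variety of good solutions has a component on which no point of $X+Y$ is an algebraic function of $P'$ alone.*

*Proof.* Take general points $P',X^*$ and a general conic $\Gamma$ of the pencil containing $3P'+X^*$. It is smooth, and
$$\Gamma\cdot H=3P'+X^0+\Delta,\qquad X^*\le X^0,\quad \deg X^0=2d-9,\quad\deg\Delta=6.$$
Here $X^0+\Delta$ is reduced, and the tangent line $\ell^*$ at $X^*$ contains no other point of $\Gamma\cdot H$.

The cubics through $\Delta$ have the form $\Gamma\ell+\lambda E_0$, where $\ell$ is linear and $E_0$ meets $\Gamma$ only in $\Delta$. The only one containing $3X^*$ is $\Gamma\ell^*$. So for $P\ne X^*$ close to $X^*$ there is a unique one, say $E$, containing $3P$. It has $\lambda\neq0$, because $P$ is not a flex.

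Write $E\cdot H=\Delta+3P+Y^0$. The divisor $Y^0$, of degree $3d-9$, is close to
$$3P'+(X^0-X^*)+(\ell^*\cdot H-2X^*).$$
As $\lambda E_0$ does not vanish on $P'+X^0$, the divisor $Y^0$ is reduced and disjoint from $P+P'+X^0$.

The uniqueness of $E$ gives $h^0(Y^0)=1$. Hence
$$h^0(K_H-Y^0)=g-3d+9=h^0(\mathcal O_{\mathbf P^2}(d-6))=:b,$$
and every curve of degree $d-3$ through $Y^0$ contains $E$. Let $G$ be a general divisor of degree $b-3$ or $b-2$, and put $X=X^0+G$, $Y=Y^0+G$. This solves (1.1). The frame condition holds, because $2P'+X^*$ imposes three conditions on curves of degree $d-6\ge1$.

A curve of degree $d-3$ through $Y^0+X^0-X^*$ contains $E$ and $\Gamma$. The equations of such curves form a space of dimension $b-(2d-11)$. This number is $0$ for $d=7$ and at most $b-4$ for $d\ge8$. So $Y+X-X^*$ spans, even after both copies of a point of $G$ are deleted. The two copies can therefore be moved independently, and a general nearby solution is good.

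For fixed general $P'$, the construction allows $X+Y$ to avoid any given finite set. As there are finitely many components, the assertion follows. ∎

Put $\vartheta(w)=w^{-1/(20g^2)}$.

**Lemma 1.3.** *Fix $Q\in H$. For large $w$ and any $c\in\mathbf C^g/\Lambda$, there is a point $P$ within $\vartheta(w)^4$ of $Q$ such that $wA(P)$ is within $\vartheta(w)^4$ of $c$.*

*Proof.* Put $\rho=\vartheta(w)^4$, and average over $P$ with a smooth bump of radius $\rho$ at $Q$. A non-trivial character of $\mathbf C^g/\Lambda$ pulls back to $\exp(\sqrt{-1}\,w\operatorname{Re}\int\omega)$, where $\omega$ is a holomorphic differential of norm bounded below. It vanishes to order at most $2g-2$ at $Q$. By van der Corput's estimate [St, VIII.2.2], the average of the character is $O(\rho^{-2}w^{-1/(2g-1)})=o(\rho^{2g})$.

A bump of height 1 and radius $\rho$ at $c$ has integral of order $\rho^{2g}$, and its Fourier coefficients have bounded absolute sum. So its average at $wA(P)$ is positive. ∎

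We now choose the frames in which Abel's relations will be solved. A *type* is a triple $(Q',Q,Y)$ such that $2Q+Y$ is a frame and $Y=Y'+Y''$, where $Y''$ consists of $d-2$ points on a line through $Q'$. For $\gamma\in\mathbf C^g$ write
$$\gamma=\pi(\gamma)+\sum_{y\in Y}c_y(\gamma)A'(y),\qquad \pi(\gamma)\in\langle2Q\rangle .$$
On each space $\langle2Q\rangle$ we use the basis $A'(Q),A''(Q)$, and $\sigma$ denotes the second coordinate. Finally put
$$\theta(Q)=\dot A(Q)-\dot\tau(\operatorname{Im}\tau)^{-1}\operatorname{Im}A(Q),$$
where dots are derivatives in the direction $\dot t$. This vector is linear in $\dot t$.

**Lemma 1.4.** *Given a finite set $\Xi\subset H$, there are points $Q_1,\dots,Q_8$ and the following types:*

- *a plain type on each ordered pair of distinct points $Q_a,Q_b$;*
- *for each $y\in\Xi$, a type on $(Q_1,Q_2)$ having $y$ as a distinguished point of $Y'$;*
- *special types on $(Q_3,Q_4)$, $(Q_5,Q_6)$, $(Q_7,Q_8)$, each with a distinguished point of $Y'$.*

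*Except as prescribed, all these points are distinct and outside $\Xi$. Moreover:*

*(a) On $\langle2Q'\rangle$ one has $\pi(\gamma)=\kappa\sigma(\gamma)e$, with $\sigma(e)=1$ and $0<|\kappa e|\le1/10$. For $y\in Y'$, the restriction of $c_y$ to $\langle 2Q'\rangle$ is a non-zero multiple of $\sigma$.*

*(b) Given two of the types $(Q'',Q',Y_-)$ and $(Q',Q,Y)$, there is $\nu\in\langle Y_-\rangle$ with $\sigma\pi(\nu)=1$. If they are the two plain types on $Q_1,Q_2$, then $c_y(e_-)\ne0$ for all $y\in Y$.*

*(c) For the three special types, with $y$ distinguished, the linear forms $\lambda(\dot t)=c_y(\theta(Q)-\theta(Q'))$ are independent.*

*The restrictions of the $c_y$ in (a) can be made arbitrarily small, while the frames and the forms $\lambda$ stay uniformly independent.*

*Proof.* Take the $Q_a$ and the free points of the $Y'$ general. For each type take a line $\ell$ through $Q'$ close to, but different from, the tangent. Let $Y''$ be the part of $\ell\cdot H$ away from $Q'$.

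The curves of degree $d-3$ through $Y''$ are the products $\ell q$ with $\deg q=d-4$. The forms $q$ make up a space of dimension $g-d+2=\deg(2Q+Y')$. So $2Q+Y$ is a frame, also in the limit where $\ell$ is tangent.

Since $Q'\in\ell$, we have $A'(Q')\in\langle Y''\rangle$. The functionals $\sigma\pi$ and $c_y$, for $y\in Y'$, are differentials $\ell q$ with $q(Q')\ne0$. Their values on $A''(Q')$ are non-zero, and tend to zero as $\ell$ becomes tangent. The vector $e$ is killed by $\ell q$, where $q$ is the form vanishing on $Q'+Y'$, so it stays bounded. This proves (a).

For $\nu$ take a multiple of $A'$ at a general point of $Y'_-$. Any $d-2$ collinear points are independent, so $c_y(A'(Q'))\ne0$ for $y\in Y''$. Thus the second condition of (b) excludes finitely many values of $e_-$. But $e_-$ varies with $Y'_-$. Otherwise all forms of degree $d-4$ vanishing at $Q''$ would satisfy one linear condition on their 1-jets at $Q'$. This proves (b).

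For (c), work with tangent lines and fix $\dot t\neq0$. Suppose that $\omega(\theta(Q)-\theta(Q'))=0$ for all pairs in an open set and all $\omega=\ell q$ with $q$ vanishing on $2Q$. Let $\omega$ depend holomorphically on the pair, and differentiate repeatedly in $\bar Q$. We find that $\omega\circ\dot\tau$ kills the vectors $(\operatorname{Im}\tau)^{-1}\overline{A^{(j)}(Q)}$, $j\ge1$, which span $\mathbf C^g$. These $\omega$ span $H^0(K_H)$, so $\dot\tau=0$, against lemma 1.1.

We can therefore choose the special types successively, so that each form $\lambda$ is non-zero on the common kernel of the previous ones. Independence persists for lines close to the tangents. ∎

## 2. Chains of Divisors

Let $T_w$, $w\ge2$, be the Chebyshev polynomial with $T_w(2\cos\psi)=2\cos w\psi$. Let $\mathcal R_w$ be the space of polynomials $R(\zeta)$ of degree at most $w$ with $R(\pm2)=0$, with the maximum norm on $[-2,2]$. Let $\Omega_w$ be the region $\zeta=2\cos\psi$, $|\operatorname{Im}\psi|\le1/w$.

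By Bernstein's inequality $|R|\le3\|R\|$ on $\Omega_w$, while $|T_w|\ge2$ on its boundary. So, for small $R$, the $w$ zeros of $T_w+R$ lie in $\Omega_w$, and $R/T_w=O(\|R\|)$ outside. Their sum is then $O(\|R\|)$, and the sum of their squares is $2w+O(\|R\|)$.

Given a local coordinate $z$ on $H_t$, a *cluster* of weight $w$ with parameters $(p,s,R)$ is the image $Z$ of these zeros under an affine map $\zeta\mapsto z$ such that
$$\sum_{Z}(z-p)=0,\qquad\sum_Z(z-p)^2=2ws .$$
The map has slope of order $\sqrt{|s|}$, and is fixed by a choice of $\sqrt s$. For $G$ holomorphic and bounded on a fixed disc,
$$\sum_ZG(z)=wG(p)+wsG''(p)+O(w|s|^{3/2}). \tag{2.1}$$
For $R=0$ the divisor $Z$ is holomorphic in $(p,s)$, also at $s=0$.

Suppose that $\varphi=T_w+R+O(\beta)$ on $\Omega_w$, with $R$ and $\beta$ small. In the variable $w\psi$ one sees that $\varphi$ has one non-degenerate critical point near each $\zeta_j=2\cos(j\pi/w)$, $0<j<w$. The critical value is $2(-1)^j+R(\zeta_j)+O(\|R\|^2+\beta)$. Let $\mathcal E(\varphi)\in\mathcal R_w$ be the polynomial whose value at $\zeta_j$ is this critical value minus $2(-1)^j$. Interpolation at the Chebyshev extrema has norm $O(\log w)$, so
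$$\mathcal E(\varphi)=R+O\big((\|R\|^2+\beta)\log w\big). \tag{2.2}$$

Choose $m\in\{2d,2d+1\}$ so that $n-m-d+g$ is even. Take $H$ and $C_0$ from lemma 1.1, and put $r=n-m$. We shall construct divisors $D_0,\dots,D_r$, with $\deg D_i=(m+i)d$. For $i<r$, $D_i$ contains one cluster $Z_i$, of weight $w_i$. Every other point belongs to the $D_i$ for an interval of indices, and is called a *strand*. There are five stages.

**Stage 1**, $0\le i\le M-2$. Here $D_i=Z_i+Y_i+B_i$, with $w_i=i+2$ and $\deg Y_i=g-2$. For $i>0$, $B_i=B_{i-1}+X_i$ with $\deg X_i=d-1$. Put $B=B_{M-2}$.

**Stage 2**, $M-2<i\le I$. Here $D_i=Z_i+Y_i+B$, with $\deg Y_i=g-2$. The weight grows by $d$ at each step.

**Stage 3**, $I<i<J$. Here $D_i=D_{i-1}-Z_{i-1}+Z_i+Y_i$, with $\deg Y_i=g-2$. The weight drops by $g-2-d$. There are $O(M)$ exceptional indices, called *pins*, at which one point of $Y_i$ is distinguished:

- for each point of $B$ there is a pin at which this point is the distinguished one, and it is subtracted instead of added;
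- other pins add a *marked* point, which will be removed in stage 5;
- at three *empty* pins the distinguished point is omitted.

**Stage 4**, $i=J$. Here $D_J=D_{J-1}-Z_{J-1}+Z_J+Y_J+W$, with $w_J=3$, $\deg Y_J=g$ and $\deg W=k$.

**Stage 5**, $J<i\le r=J+k+1$. Here $D_i=D_{i-1}-Z_{i-1}-X_i+Z_i+Y_i$. For $i<r$ we have $w_i=3$ and $\deg Y_i=g-3$; the first point of $X_i$ belongs to $W$, and the others are marked. For $i=r$ we have $\deg Y_r=g-2$, all points of $X_r$ are marked, and $Z_r$ stands for three strands, which we call *frozen*.

Let $n_2,n_3$ be the lengths of stages 2 and 3. The degrees match if
$$n=m+M+n_2+n_3+k,\qquad k=M+dn_2-(g-2-d)n_3+2\deg B+d-g .$$
Eliminating $k$ prescribes an even value for $(d+1)n_2-(g-3-d)n_3$. Since $2(g-3-d)=(d+1)(d-6)+2$, there are integer solutions, and their values of $k$ form a non-constant arithmetic progression. We take $M\le k\le M+O(1)$. Then $n_2,n_3$ and $w_I$ are of order $n$, and all weights in stages 2 and 3 are at least $M$.

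Count the points of $B$ and the marked points at their pins, and the points of $W$ where they are removed. This gives for the number of strands
$$(g-2)(r+1)-3+2+3=g(r+1)-2r. \tag{2.3}$$

The clusters of stages 2 and 3 are called *inner*, and the others *outer*. Our first equations are Abel's relations
$$A(D_i)\equiv(m+i)A(L)\pmod\Lambda,\qquad 0\le i\le r. \tag{2.4}$$
When they hold, $2D_i-D_{i-1}-D_{i+1}=\sum n_yy$ is the divisor of the function
$$\exp\big(2\pi\sqrt{-1}\,b\cdot A(x)\big)\prod E(x,y)^{n_y}. \tag{2.5}$$
Here $E$ is the prime form, and $b\in\mathbf Z^g$ is determined by the lattice vectors in (2.4). Once these vectors are fixed, (2.5) makes sense near $Z_i$ even if (2.4) fails. Let $\varphi_i$ be its square root, rescaled so that
$$\varphi_i=(T_{w_i}+R_i)\chi_i,\qquad\chi_i(p_i)=1 .$$
Our second equations are
$$\mathcal E(\varphi_i)=0\quad\text{for the inner clusters.}\tag{2.6}$$

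**Proposition 2.1.** *For large $n$ there is a configuration on $H$ with the following properties.*

*(i) Equations (2.4) and (2.6) hold up to $O(\varepsilon^2)$. Outer clusters have $s_i=\varepsilon$ and $R_i=0$. Inner clusters have $w_is_i=1+o(1)$ and $\|R_i\|=o(1)$.*

*(ii) Each inner cluster lies near the centre of one of eight fixed discs, denoted by $U_i$. We have $U_i\neq U_{i+1}$, and $\log\chi_i=O(1)$ on the doubled disc $2U_i$. The doubled discs are disjoint and contain no strand and no outer cluster.*

*(iii) The centres of the outer clusters are apart from each other and from the strands. Distinct strands occurring in the same divisor or in consecutive divisors are apart. If $x$ is apart from $W$, then $\prod_{y\in W}\operatorname{dist}(x,y)\ge1/\mu$.*

*(iv) The Jacobian of (2.4) and (2.6) with respect to $t$, the $(p_i,s_i)$, the inner $R_i$ and the non-frozen strands has a moderate inverse.*

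*Proof.* **Step 1: stages 1 and 5.** All clusters in this step have $s=\varepsilon$ and $R=0$. Since $Y_0+B_0$ spans, we obtain $D_0\in|mL|$ from $C_0\cdot H$ by moving these points by $O(\varepsilon)$. Next we solve successively
$$Z_i+Y_i+X_i\sim L+Z_{i-1}+Y_{i-1}.$$
Up to a negligible error, a solution is given by $p_i=p_{i-1}$, $Y_i=Y_{i-1}$, and the divisor $X_i$ residual to $p_{i-1}$ on the line joining it to a fixed general point.

The points of $p_i+Y_i+X_i$ still span when any one of them is deleted. So the nearby solutions form a manifold on which $w_ip_i$ and each point of $Y_i+X_i$ have differential bounded below. A volume estimate gives a solution within $M^{-2}$ of the approximate one whose points are apart from the $O(M)$ points already chosen. The total drift is $O(1/M)$.

In stage 5 we use general points of the components given by lemma 1.2. These components dominate $H\times H$. So we can alternate two good solutions in which $P,P'$ are interchanged, and end with a compatible one having $\deg Y=g-2$. At index $i$ we move $X^*$ by $c(i-J)/k$, where $c>0$ is a small constant.

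By the spanning condition, the solutions persist when the triple points are replaced by our clusters, or, for $Z_r$, by three points at distances of order $1/n$. Given $p_{i-1}$, lemma 1.2 lets us perturb the remaining free coordinates by at most $M^{-2}$ so that the new points are apart from the old ones. Now $W$ is within $M^{-2}$ of two arithmetic progressions of step $2c/k$. The product estimate in (iii) follows from Stirling's formula.

All points of this step lie within $O(c)+o(1)$ of a fixed finite set $\Xi$. We apply lemma 1.4 to $\Xi$. We then take $c$ so small that its conclusions hold uniformly when distinguished points are moved to their actual positions.

**Step 2: the equations of stages 2, 3 and 4.** Place the pins among the first $M^4$ indices of stage 3, at distance at least $3M^2$ from each other and from $I$. Assign to each index $i$ of stages 2 and 3 a type on a pair $(Q(i-1),Q(i))$, as follows. Empty pins get the special types, and the other pins get the types of their distinguished points. All other indices get plain types, alternating on $Q_1,Q_2$ except next to the empty pins. For $Y_J$ choose a fixed general frame as base position.

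Put $\vartheta_i=\vartheta(w_i)$ for $i<J$, $\vartheta_J=\vartheta_{J-1}$, and $I'=I+M^5$. The base position of $Y_i$ is that given by its type, with each undistinguished point shifted in its local coordinate by
$$(i-I+1)\vartheta_i^2\quad(I\le i\le I'),\qquad-\vartheta_i^2\quad(I'<i<J). \tag{2.7}$$

For $I<i\le J$, replace the $i$-th relation (2.4) by its difference with the preceding one. At a pin $j$ we temporarily free the distinguished point: in the equations of index $j-1$ and $j$ it becomes an unknown $y$. At an empty pin we do this by adding to the relation the term $A(y)-A(y^0)$, where $y^0$ is the base position. The data of step 1 now enter only in equations of index at most $I$ or at least $J-1$.

With the $Y_i$ in base position, the relations of index less than $J$ prescribe values $\bar A_i\in\mathbf C^g/\Lambda$ for the $A(Z_i)$. The relation of index $J$ then fails by a bounded vector. We spread this error evenly over stage 3, so that all relations hold up to $O(1/n)$.

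A *choice* is a sequence of vectors $v_i=O(\vartheta_i^3)$, zero for $i\le I$. For each $i$ and $v_i$, lemma 1.3 gives a point $P_i$ within $\vartheta_i^4$ of $Q(i)$ such that
$$w_iA(P_i)+A''(Q(i))\equiv\bar A_i+v_i+O(\vartheta_i^4).$$
This fixes the lattice vectors, and in (2.5) we have $b=O(w_i)$.

Evaluate (2.5) with the $Y_j$ in base position and each inner $Z_j$ replaced by $w_jP_j$. The result is $(x-P_i)^{2w_i}$ times a unit with logarithm $O(w_i)$. Its $2w_i$-th root, normalized to have derivative 1 at $P_i$, is therefore a coordinate $z$ on a disc of fixed size. We use this coordinate for $Z_i$.

Let $w_jp_j$ and $w_js_j$ be bounded. Apply (2.1) to the logarithms of the prime forms, and to $\log\frac{x-x'}{z(x)-z(x')}$ as a function of $x'$. By the choice of $z$ the terms of order $w_i$ cancel, and we get $\log\chi_i=O(1)$. This remains true for $|t|\le1/n$. Hence (2.2) applies to $\varphi_i$ with $\beta=O(w_i^{-1/2})$. Also, by (2.1),
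$$A(Z_i)=w_iA(P_i)+A''(Q(i))+\gamma_i+O(\vartheta_i^4).$$
Here $\gamma_i\in\langle2Q(i)\rangle$ is a uniformly invertible affine function of $(w_ip_i,w_is_i)$, and $\sigma(\gamma_i)=w_is_i-1$.

Let $u_i$ consist of $\gamma_i$, the displacements of the points of $Y_i$, and $w_i^{1/4}R_i$. We reverse the sign of the displacement of a subtracted point, and $u_J$ consists of displacements only. In the chosen frames our equations become
$$u_i=\mathcal T_iu_{i-1}+\beta_i+\Phi_i(u_{i-1},u_i,u_{i+1}). \tag{2.8}$$
For $i>I$, the vectors $\mathcal T_iu_{i-1}$ and $\beta_i$ are the coordinates of $\gamma_{i-1}$ and of $v_{i-1}-v_i$ in the $i$-th frame, with zero $R$-component. For $i\le I$ they vanish. The map $\Phi_i$ is holomorphic and $O(\vartheta_i^4+\vartheta_i|u|)$ for $|u|\le\vartheta_i$. It depends only on the $v_j$ with $|j-i|\le2$.

The derivative of $\Phi_i$ is $O(\vartheta_i)$ for $|u|\le\vartheta_i^2$. A product of $l$ consecutive maps $\mathcal T_i$ is $O(10^{-l})$. By a Neumann series, the solution of a linearization of (2.8) with right-hand side $(\varrho_j)$ satisfies
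$$|\dot u_i|\le C\sum_j4^{-|i-j|}|\varrho_j|. \tag{2.9}$$
The same holds for differences of solutions, and for the subsystem of all indices beyond a given one. Since $\vartheta_{i+1}/\vartheta_i\to1$, for each choice there is a unique solution with $u_i=O(\vartheta_i^3)$. It satisfies the linear part of (2.8) up to $O(\vartheta_i^4)$.

**Step 3: the effect of a choice.** Let $\nu_j$ be the vector of lemma 1.4(b) for the types of $j$ and $j+1$. Compare two choices which differ by $a_j\nu_j$. Assume that $a_j=0$ for $j>l$, that $|a_j|\le|a_l|$ for all $j$, and that $\vartheta_l^4=o(|a_l|)$. Write $\Delta$ for the difference of the solutions, and put $\alpha_j=\sigma(\Delta\gamma_j)$.

The linear part of (2.8) gives $\alpha_j=\kappa_j\alpha_{j-1}+a_{j-1}$. Hence
$$\alpha_{l+2}=\kappa_{l+2}(a_l+\kappa_{l+1}a_{l-1}+\cdots)+O(\vartheta_l^4).$$
This is of order $|a_l|$, and so $\Delta u_{l+2}=O(\alpha_{l+2})$.

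For $j\ge l+3$ the two systems coincide. Applying (2.9) to the indices from $j$ on, we get
$$\Delta u_j=\mathcal T_j\Delta u_{j-1}+O(\vartheta_j)|\Delta u_{j-1}|.$$
If $\Delta u_{j-1}=O(\alpha_{j-1})$, this gives $\Delta\gamma_j=\alpha_{j-1}(\kappa_je_j+O(\vartheta_j))$. Since $\mathcal T_{j+1}$ involves only $\gamma_j$, the constant in $\Delta u_j=O(\alpha_j)$ does not grow with $j$. By induction, for $j<J$,
$$\begin{aligned}\alpha_j&=\kappa_j\alpha_{j-1}(1+O(\vartheta_j))&&(j\ge l+3),\\ \Delta y&=\alpha_{j-1}\big(c_y(e_{j-1})+O(\vartheta_j)\big)&&(y\in Y_j,\ j\ge l+4).\end{aligned}\tag{2.10}$$

**Step 4: returning the distinguished points to their positions.** Start with $v=0$. Consider a pin $j$, write $\vartheta=\vartheta_j$, and let $y=O(\vartheta^4)$ be the displacement of its distinguished point. Here $\vartheta$ is of the order of a negative power of $n$. For $j-M^2\le l\le j-4$ put
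$$K_l=c_y(e_{j-1})\,\kappa_{l+2}\cdots\kappa_{j-1}\ne0.$$
By step 3, changing $v_l$ from $0$ to $a\nu_l$, with $M^2\vartheta^4\le|a|\le\vartheta^3$, changes $y$ by $K_l(a+O(M^2\vartheta^4))$.

For $l=j-4,j-5,\dots,j-M^2$ in turn, take $a=-y/K_l$, or do nothing if $|y/K_l|<M^2\vartheta^4$. After this operation $y=O(K_lM^2\vartheta^4)$. The next value of $a$ is therefore $O(M^2\vartheta^4)=o(\vartheta^3)$, and the process continues. At the end $y=O(10^{-M^2})$.

Do this for every pin. By (2.9), changes made at distance at least $M^2$ from a pin alter its point by $O(4^{-M^2})$. This also covers the changes of the next step. Restoring the distinguished points to their base positions will then give (i).

**Step 5: separating the strands.** By (2.7), the undistinguished points of the $Y_i$ with $I\le i\le I'$ are apart from each other and from all later ones. For $I'-M^2\le l<J-1$, choose $v_l=0$ or $v_l=\vartheta_l^3\nu_l$, independently and with equal probabilities.

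Let $y\in Y_j$ and $y'\in Y_{j'}$, with $I'<j<j'<J$, lie near the same point of the same type. Fix all $v_l$ except those in the interval of $\lceil3\log_2n\rceil$ indices ending at $j-4$. Step 3 applies to any two of the remaining choices, because $\vartheta_l$ increases in stage 3. By (2.10) and lemma 1.4(b),
$$|\Delta y|\ge n^{-C},\qquad|\Delta y'|\le|\Delta y|/2.$$
So $|y-y'|<n^{-C}/4$ has probability at most $n^{-3}$. There are $O(n^2)$ pairs, hence some choice makes all of them apart. In stage 2, consecutive $Y_i$ have different types. This proves (iii), and (ii) was obtained in step 2.

**Step 6: the Jacobian.** By (2.3) the system is square. Consider an infinitesimal variation which changes the equations by at most 1. Let $\omega$ be the size of the variation of the data of step 1, and write $\mu^*$ for any bound of the form $\mu(1+4^{-M^2}\omega)$.

The derivatives in $t$ of Abel's relations are $O(n)$. Those of the $R$-components of (2.8) are $o(n)$, by Cauchy's estimate on $|t|\le1/n$. By (2.9), within distance $M^2$ of a pin we have $\dot u_i=O(n|\dot t|+\mu^*)$.

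At these indices the lattice vector $a+\tau b$ of the difference relation has
$$b=w_i(\operatorname{Im}\tau)^{-1}\operatorname{Im}\big(A(Q(i))-A(Q(i-1))\big)+o(n).$$
So the derivative of that relation in $t$ is $w_i\big(\theta(Q(i))-\theta(Q(i-1))\big)+o(n|\dot t|)$. It follows that $|\dot\gamma_{j-1}|\le Cn|\dot t|+\mu^*$ at a pin $j$, where $C$ does not depend on how small the restrictions of the $c_y$ were made in lemma 1.4.

At an empty pin $j$ the auxiliary point does not vary. Therefore
$$w_j\lambda(\dot t)=c_y(\dot\gamma_{j-1})+o(n|\dot t|)+O(\mu^*).$$
The three forms $\lambda$ are independent and $w_j$ is of order $n$. Having made those restrictions small enough, we conclude that $|\dot t|\le\mu^*$. The other pins then bound by $\mu^*$ the variations of $B$ and of the marked points.

In stage 1, the frames $2p_i+Y_i$ now bound the remaining variations by $\mu^*$. In stage 5 we go backwards from $i=r$. The frame of the good solution determines the variations of $(p_{i-1},s_{i-1})$, of $Y_i$ and, for $i<r$, of the point of $W$. Each step loses a constant factor, and $e^{O(k)}$ is moderate.

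Thus $\omega\le\mu(1+4^{-M^2}\omega)$, so $\omega$ is moderate. By (2.9), so are all the other variations. ∎

## 3. Existence of Regular Components

We can now prove our main result.

**Theorem 3.1.** *Let $S\subset\mathbf P^3$ be any smooth surface of degree $d\ge7$. There is an integer $n_0(S)$ such that $V^0_{n,\delta}(S)$ has a regular component for all $n\ge n_0(S)$ and all $0\le\delta\le N(d,n)$.*

Independent nodes can be smoothed one at a time. So theorem 3.1 follows from the next two statements.

**Theorem 3.2.** *For large $n$ there is a curve in $|\mathcal O_S(n)|$ whose singularities are exactly $N(d,n)$ nodes, imposing independent conditions on $|\mathcal O_S(n)|$.*

**Lemma 3.3.** *A nodal curve in $|\mathcal O_S(n)|$ whose nodes impose independent conditions is irreducible.*

*Proof.* Suppose that it splits as $C_1+C_2$, and put $\Sigma'=C_1\cap C_2\ne\emptyset$. Since $K_S$ is globally generated, the map $H^0(K_S-C_1)\oplus H^0(K_S-C_2)\to H^0(K_S)$ is not surjective. Serre duality and the sequence
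$$0\to\mathcal O_S\to\mathcal O_S(C_1)\oplus\mathcal O_S(C_2)\to\mathcal I_{\Sigma'}(n)\to0$$
give $H^1(\mathcal I_{\Sigma'}(n))\neq0$. As $H^1(\mathcal O_S(n))=0$, the conditions are dependent. ∎

To prove theorem 3.2 we construct a family of equations $f$, parametrized by a ball of dimension $N(d,n)$. We show that the curve $f=0$ can be singular only at $N(d,n)$ specified critical points, and that the corresponding critical values are close to the coordinates of the ball.

We first add three kinds of variables to those of proposition 2.1(iv):

- each strand may have a different position $\xi_i$ in each $D_i$ containing it;
- the $R_i$ of the outer clusters may vary;
- there is a further vector $c\in\mathbf C^{\Sigma}$.

**Lemma 3.4.** *Near the configuration of proposition 2.1 there is a holomorphic family of exact solutions of (2.4), parametrized by a ball $\mathcal B$ of radius $\varepsilon^{4/3}$ and dimension $N(d,n)$, with coordinates*
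$$\mathbf z=\big(\mathcal E(\varphi_i)\ \text{for inner } i;\quad\varepsilon R_i\ \text{for outer } i;\quad\xi_i-\xi_{i-1};\quad c\big).$$
*In this family the old variables move by at most $\varepsilon^{5/4}$.*

*Proof.* Use as variables the old ones and the last three groups in $\mathbf z$. Consider the map formed by the relations (2.4) and $\mathbf z$.

If the outer clusters are computed with $R_i=0$, this map is holomorphic and moderate on a ball of radius $1/\mu$. Its value at the centre is $O(\varepsilon^2)$, and its derivative has a moderate inverse by proposition 2.1(iv). On the ball of radius $\varepsilon^{5/4}$, restoring the outer $R_i$ changes it by $O(\mu\varepsilon^{3/2})$, by (2.1). So it has a holomorphic inverse on the ball of radius $\varepsilon^{4/3}$.

By (2.3), the number of coordinates in $\mathbf z$ is
$$\sum_{i=0}^r\deg D_i-r-\big(g(r+1)-2r\big)+N(d,m-1)+1 .$$
This equals $N(d,m-1)+\sum_{i=0}^rh^0((m+i)L)=N(d,n)$. ∎

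By lemma 1.1(b), the divisor cut on $H_t$ and the critical values near $\Sigma$ are local coordinates on $|\mathcal O_S(m)|$ at $C_0$. Let $\tilde a_0$ be the equation, in a fixed affine chart, with data $(D_0,c)$. Let $a_0$ be its restriction to $H_t$.

Near $H_t$ we use charts $(x,y)$ on $S$, where $y$ is $h_t$ in a local trivialization. Let $a_{-1}(x)$ be the coefficient of $y$ in $\tilde a_0$. It does not vanish near $P_0$, since $C_0$ is smooth there. Choose successively sections $a_i\in H^0(H_t,(m+i)L)$ with divisor $D_i$, scaled so that
$$a_i^2/(a_{i-1}a_{i+1})=\varphi_i^2\quad\text{near }Z_i,\qquad0\le i<r .$$
For $i=0$ this relation, with $\chi_0(p_0)=1$, also defines $\varphi_0$.

We may assume $F(0,0,1,0)\neq0$. For $i\ge1$ let $\tilde a_i$ be the form in $x_0,x_1,x_2$, of degree less than $d$ in $x_2$, which restricts to $a_i$. Interpolate on the fibres of $(x_0:x_1)$ over a circle without branch points. This gives $\|\tilde a_i\|\le C^{i+1}\|a_i\|$ in the supremum norms. Our equation is
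$$f=\sum_{i=0}^r\tilde a_i\,h_t^{\,r-i}\ \in H^0(\mathcal O_S(n)).$$

For an outer cluster let $U_i$ be a disc about its centre, of radius $1/\mu$. We take it so small that the doubled discs are disjoint, contain no strand, and $\chi_i=1+o(1)$ on them.

Fix $\rho\ge1/\mu$ much smaller than these radii and than the distances in proposition 2.1(iii). Near a point $P\in H$ write $a_i=\hat a_i\ell_i$. Here $\ell_i=x-\xi_i$ if $D_i$ contains a strand whose original position is within $\rho$ of $P$, and $\ell_i=1$ otherwise.

**Lemma 3.5.** *(a) If $0<i<r$ and $P\notin\frac12U_i$, then $\hat a_{i-1}\hat a_{i+1}/\hat a_i^2=O(\mu\varepsilon^2)$ within $\rho/2$ of $P$.*

*(b) For $0\le i<r$ we have $\|a_{i+1}\|\le(\mu\varepsilon^2)^{i+1}\|a_i\|$. At points apart from its zeros, $|\hat a_i|\ge\mu^{-i-1}\|a_i\|$.*

*(c) In a chart, $f=\sum_{i\le r}b_i(x)y^{r-i}$. Here $b_r=a_r$, and $b_i-a_i=O(C^{i+1}\|a_{i+1}\|)$ for $0\le i<r$. Moreover $b_{-1}=a_{-1}+O(\mu\varepsilon^2)$, and $b_i=O(C^{-i})$ for $i<0$.*

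*Proof.* We use the Green function of $H_t$. The modulus of a meromorphic section with $l$ zeros and poles is a constant, times $e^{O(l)}$, times the product of the distances to these points raised to their orders. This gives the second part of (b).

Apply the formula to $q=a_{i-1}a_{i+1}/a_i^2$. The strands occurring in all three divisors contribute a bounded factor, because their displacements are negligible. There remain $O(w_i)$ points, or $O(M)$ points if $i=J$.

For an inner cluster, $|q|=|\varphi_i|^{-2}\le(C/w_i)^{w_i}$ on $\partial U_i$, where all the distances are bounded below. Besides $Z_i$ there are only $O(1)$ poles. So the quotient in (a) is at most $\mu(C/w_i)^{w_i}\le\varepsilon^2$, since $w_i\ge M$.

For an outer cluster, $|q|\le(\mu\varepsilon)^{w_i}$ on $\partial U_i$. Passing to the neighbourhood of $P$ costs a factor $\mu^{w_i}$. For $i=J$ we use here the product estimate for $W$, and the fact that $Z_{J-1}$ stays at a fixed distance from $U_J$. As $w_i\geq2$, (a) follows.

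The same argument for $i=0$ gives $\|a_1\|\le\mu\varepsilon^2$. Multiplying the estimates (a) at a point far from all the divisors proves the rest of (b). Part (c) follows by expanding the $\tilde a_i$ in powers of $y$. ∎

*Proof of theorem 3.2.* We examine three regions of $S$.

*Away from $H_t$.* Where $|h_t|\ge\sqrt\varepsilon$, the function $f/h_t^r$ differs negligibly from $\tilde a_0$, together with its first derivatives. So singular points can occur only at the non-degenerate critical points near $\Sigma$. Their critical values are
$$c+O(\mu\varepsilon^2). \tag{3.1}$$
From now on $y=O(\sqrt\varepsilon)$.

*Over a point $P$ outside the discs $U_i$.* Put $f_i=\hat a_iy^{r-i}$. By lemma 3.5(a), successive ratios $f_i/f_{i-1}$ decrease by a factor $O(\mu\varepsilon^2)$. So at any point there is $j$ such that all terms other than $f_{j-1},f_j$ are negligible compared with $|f_{j-1}|+|f_j|$. By (b) and (c), the same holds for the corrections $b_i-a_i$ and for the terms with $i<0$. In the coordinates $x$ and $\eta=f_{j-1}/f_j$ we get
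$$f/f_j=\ell_{j-1}\eta+\ell_j+(\text{negligible})\cdot(1+|\eta|).$$
The $\hat a_i$ have moderate logarithmic derivatives. So Cauchy's estimates give the same bound for $\partial_x$ and $\eta\partial_\eta$ of the error.

Suppose that one of $\ell_{j-1},\ell_j$ is 1. Then the main term or one of these two derivatives of it has size at least a constant times $1+|\eta|$, and there is no singular point.

Otherwise both factors come from the same strand, by proposition 2.1(iii). The main term is then
$$(x-\xi_{j-1})(\eta+1)-(\xi_j-\xi_{j-1}).$$
A singular point must be negligibly close to $(\xi_{j-1},-1)$. On a neighbourhood of radius $1/\mu$ of that point the error is $O(\mu\varepsilon^2)$. There is thus one non-degenerate critical point, with value
$$-(\xi_j-\xi_{j-1})+O(\mu\varepsilon^2). \tag{3.2}$$

*Over a disc $U$.* Let $\mathcal I$ be the set of indices with $U_i=U$. No two of them are consecutive. Put $f_i=a_iy^{r-i}/\varphi_i$ for $i\in\mathcal I$, and $f_i=a_iy^{r-i}$ otherwise. If $U=U_0$, include $i=-1$. Then $f_i^2=f_{i-1}f_{i+1}$ for $i\in\mathcal I$.

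Consider the sequence $|f_i|$, with the terms in $\mathcal I$ multiplied by $\max(1,|\varphi_i|)$. It is log-concave, and its successive ratios decrease by a factor $O(\mu\varepsilon^2)$ at each index outside $\mathcal I$. This follows from lemma 3.5(a) and the maximum principle, since $|\varphi_i|\ge1$ on $\partial U$.

So the significant terms lie either in a pair of consecutive indices outside $\mathcal I$, or in a triple $j-1,j,j+1$ with $j\in\mathcal I$. A pair gives no singular point, as above. For a triple put $\eta=f_{j-1}/f_j$. The main term of $f/f_j$ is
$$\eta+\varphi_j(x)+\eta^{-1},$$
and $f=\partial_\eta f=0$ forces $\eta$ to be negligibly close to $\pm1$.

For $1/2\le|\eta|\le2$ the error is $O(\mu\varepsilon^2)$ if $j\ge1$, and $O(\mu\varepsilon)$ if $j=0$, on a disc slightly larger than $U$. Indeed, the omitted terms are estimated on the boundary by lemma 3.5. The correction to the $j$-th coefficient, divided by $|a_{j-1}a_{j+1}|^{1/2}$, is at most $(\mu\varepsilon)^{2j+1}$ by (b) and (c).

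Eliminating $\eta$ leaves the functions $\varphi_j\pm2$, up to these errors. On $\partial U$ the logarithmic derivative of $\varphi_j$ is dominated by $w_j/(z-p_j)$. By Rouché's theorem each of the two functions has exactly $w_j-1$ critical points in $U$, namely those described before (2.2). At each of these, exactly one sign gives a critical value close to zero.

We obtain $w_j-1$ non-degenerate critical points, and there can be no singular point elsewhere in this range of $y$. Their critical values, interpolated to an element of $\mathcal R_{w_j}$, are
$$\mathcal E(\varphi_j)+O(\mu\varepsilon^2)\ \ \text{for inner } j,\qquad R_j+O(\mu\sqrt\varepsilon)\ \ \text{for outer } j. \tag{3.3}$$
The second formula uses (2.2), with $\|R_j\|\le\varepsilon^{1/3}$ and $\beta=\mu\sqrt\varepsilon$.

*Conclusion.* We have found $N(d,n)$ distinct non-degenerate critical points of local equations of the curve $f=0$, and the curve is smooth elsewhere. Collect the values (3.1), (3.2) and (3.3), changing the sign of (3.2) and multiplying the outer part of (3.3) by $\varepsilon$. We get a holomorphic map on $\mathcal B$ of the form
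$$\mathbf z\longmapsto\mathbf z+O(\mu\varepsilon^{3/2}).$$
Since $\mathcal B$ has radius $\varepsilon^{4/3}$, this map has a zero at which its derivative is invertible. The corresponding curve has exactly $N(d,n)$ nodes and no other singularity.

At a node, the derivative of the critical value is a non-zero multiple of the value of $\dot f$. Hence evaluation at the nodes maps $H^0(\mathcal O_S(n))$ onto $\mathbf C^{N(d,n)}$. ∎

**Example 3.6.** Let $d\ge8$, let $n$ be large and even, and put $\delta=d(n^2-nd+4n+2)/2$. The cones of [CC, Example 1.2] cut on any smooth $S$ a family of dimension at least $(nd-n-2)/2$ in $V^0_{n,\delta}(S)$. Here $N(d,n)-\delta=\binom{d-1}3-d$ is positive and independent of $n$. By theorem 3.1, this Severi variety is reducible for every smooth $S$ of degree $d$.

**Remark 3.7.** The hypothesis $d\ge7$ enters through lemma 1.2, for which we have no substitute on plane sextics. For $d=5$ one has $g-2<d$, so the weights could not decrease in stage 3, and a different construction would be needed.
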